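\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cube}[1]{\{-1,1\}^{#1}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\polylog}{polylog}

\title{\textbf{Fooling Thresholds of Halfspaces with\\ Nearly Linear Dependence on the Threshold}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
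Qin, Yao, Zhao and Zhou gave an explicit generator that $\delta$-fools $k$-out-of-$m$ thresholds of halfspaces over $\cube n$ with seed length $\widetilde O(\kappa^{6+2\varepsilon}\log^{6+2\varepsilon}\!m\cdot\delta^{-2-2\varepsilon}\log n)$, where $\kappa=\min\{k,m-k+1\}$. We obtain seed length
\[
O(\log n)+\min\Bigl\{\kappa\cdot 2^{O(\sqrt{\log m\,\log\log(m/\delta)})},\ \kappa^2/\delta^2\Bigr\}\cdot\polylog(m/\delta),
\]
with no assumption on the weights. The first bound is linear in $\kappa$, and for every fixed $\gamma>0$ it is at most $O(\log n)+\kappa m^{\gamma}\polylog(m/\delta)$. It extends to arbitrary Boolean functions of $\kappa$ polytopes, where linear dependence is necessary. Its proof rests on a structural theorem: all but a tiny fraction of the cube points in a polytope are close to only a few linearly independent facets. The second bound keeps the dependence on $m$ polylogarithmic and lowers the exponent of $\kappa$ from $6+2\varepsilon$ to $2$.
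\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A pseudorandom generator (PRG) stretches a short seed into a string in $\cube n$ that a given class of tests cannot tell from a uniform one. It $\delta$-\emph{fools} the class if the acceptance probability of every test changes by at most $\delta$. Enumerating the seeds then estimates these probabilities deterministically, so the aim is to make the seed short.

For one halfspace this problem is nearly solved \cite{GKM18}. For an intersection of $m$ halfspaces, called a \emph{polytope}, O'Donnell, Servedio and Tan \cite{OST22} achieved seed length $\mathrm{poly}(\log m,1/\delta)\log n$. Qin, Yao, Zhao and Zhou \cite{QYZZ26} extended this to \emph{$k$-out-of-$m$ thresholds of halfspaces}, which accept when at least $k$ of $m$ given halfspaces are satisfied. With $\kappa=\min\{k,m-k+1\}$ and any constant $\varepsilon>0$, their seed length is
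\begin{equation}\label{eq:old}
\widetilde O\bigl(\kappa^{6+2\varepsilon}\log^{6+2\varepsilon}\!m\cdot\delta^{-2-2\varepsilon}\log n\bigr).
\end{equation}

Both analyses discard the inputs in a band around the boundary of the accepted region. A band of width $\lambda$ can have mass of order $\kappa\lambda$ \cite{QYZZ26}, and resolving width $\lambda$ takes about $\lambda^{-2}$ hash buckets. The method therefore costs at least $\kappa^2/\delta^2$, however good its mollifier. This leads to the following question.
\begin{quote}\itshape
Can the cost $\kappa^2/\delta^2$ be attained, and can a generator that handles the boundary exactly go below it?
\end{quote}

\subsection{Main Results}

We answer both parts positively, the second at the price of a factor subpolynomial in $m$. Throughout, $m\ge2$ and $0<\delta\le1/2$.

\begin{theorem}\label{thm:main}
Let $1\le k\le m$, $\kappa=\min\{k,m-k+1\}$ and $\Lambda=\log(m/\delta)$. There are explicit PRGs that $\delta$-fool all $k$-out-of-$m$ thresholds of halfspaces over $\cube n$ with each of the following seed lengths:
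\begin{enumerate}
\item[(a)] $O(\log n)+\kappa\cdot2^{O(\sqrt{\log m\,\log\Lambda})}\Lambda^{O(1)}$;
\item[(b)] $O(\log n)+(\kappa/\delta)^2\Lambda^{O(1)}$.
\end{enumerate}
\end{theorem}

For every $\gamma\in(0,1)$, the bound in (a) is at most $O(\log n)+\kappa m^\gamma\Lambda^{O(1/\gamma)}$. For example, if $m=\mathrm{poly}(n)$ and $\delta=2^{-n^{o(1)}}$, it is $\kappa n^{o(1)}$. In contrast, \eqref{eq:old} exceeds $n$ as soon as $\kappa\ge n^{1/6}$ or $\delta\le n^{-1/2}$. Part (a) follows from a result for a larger class.

\begin{theorem}\label{thm:poly}
Let $t\ge1$ and $\Lambda=\log(mt/\delta)$. There is an explicit PRG with seed length
\[
O(\log n)+t\cdot2^{O(\sqrt{\log m\,\log\Lambda})}\Lambda^{O(1)}
\]
that $\delta$-fools $g(P_1,\dots,P_t)$ for every $g:\{0,1\}^t\to\{0,1\}$ and all intersections $P_1,\dots,P_t$ of at most $m$ halfspaces each over $\cube n$.
\end{theorem}

The factor $t$ is necessary. If $n\ge t$, the class contains every function of $t$ coordinates, so the seed must have at least $t-1$ bits.

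\subsection{Proof Overview}

Both generators follow Ajtai and Wigderson \cite{AW85}. Each round assigns a pseudorandom $p$-fraction $T$ of the remaining variables. It suffices to show that the test becomes simple once the variables outside $T$ are fixed uniformly.

\paragraph{Evaluating a restricted polytope.}
We scan the constraints in order. A constraint is skipped if it can be certified from the linear forms already queried and a few variables of $T$. Otherwise we query its linear form exactly. If the scan makes many queries without finding a violation, then the input is close to many facets, and the normal of each is far from the span of the earlier normals. We call such a sequence a \emph{chain}.

\paragraph{Long chains are rare.}
A union bound over chains pays a factor $m$ for each facet, which is too much. Instead we descend a tree of coordinate blocks and keep a list of constraints. At each level we condition on the values of a random sample from the list, pass to a random sub-block, and keep only the constraints that resampling this sub-block would violate with noticeable probability. For a point of the polytope the list shrinks quickly, since every sampled constraint of this kind was a chance to find a violation. On the other hand, a noticeable fraction of any long chain survives each level. After about $\sqrt{\log m/\log\Lambda}$ levels the two estimates contradict each other.

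\paragraph{The quadratic bound.}
For (b) we do discard a band, by adding exponential noise to each threshold. By memorylessness, a constant fraction of the nearly violated constraints are violated. It then suffices to sample about $\kappa$ nearly violated constraints, and a switching lemma shows that shallow decision trees can do the sampling. The restricted test thus has a short description, so all rounds can share one source of randomness.

\subsection{Related Work}

Table~\ref{tab:prior} lists the closest results over the Boolean cube. Regular polytopes were treated earlier in \cite{HKM12}. In Gaussian space, additive dependence on $\log n$ was obtained in \cite{CDS19}.

\begin{table}[ht]
\centering\small
\begin{tabular}{lll}
\toprule
Reference & Class & Seed length\\
\midrule
\cite{GOWZ10} & monotone functions of $m$ halfspaces & $O((m\log(m/\delta)+\log n)\log(m/\delta))$\\
\cite{KKLMO20} & size-$s$ De Morgan formulas of halfspaces & $O(n^{1/2}s^{1/4}\log n\log(n/\delta))$\\
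\cite{OST22} & polytopes & $\mathrm{poly}(\log m,1/\delta)\log n$\\
\cite{QYZZ26} & $k$-out-of-$m$ thresholds & \eqref{eq:old}\\
\midrule
Theorem \ref{thm:main}(a) & $k$-out-of-$m$ thresholds & $O(\log n)+\kappa\, m^{\gamma}\log^{O(1/\gamma)}(m/\delta)$\\
Theorem \ref{thm:main}(b) & $k$-out-of-$m$ thresholds & $O(\log n)+(\kappa/\delta)^2\polylog(m/\delta)$\\
\bottomrule
\end{tabular}
\caption{Generators for functions of halfspaces over $\cube n$.}\label{tab:prior}
\end{table}

Several ideas below are borrowed. Random thinning at rate $1/\kappa$ comes from \cite{QYZZ26}; we also use it in the standard form of group testing. Sampling constraints in order to eliminate others is in the spirit of Clarkson \cite{Cla95} and of Kane, Lovett, Moran and Zhang \cite{KLMZ17}. Our use of exponential shifts resembles that of Miller, Peng and Xu \cite{MPX13}. Recycling a source against tests with short descriptions is the method of Impagliazzo, Meka and Zuckerman \cite{IMZ19}. Dimension reduction is used for related classes in \cite{GKM18,CDS19}.

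\subsection{Discussion and Future Directions}

\begin{itemize}
\item The natural common strengthening of (a) and (b) is $O(\log n)+\kappa\polylog(m/\delta)$. We do not prove it. The subpolynomial factor enters only through the parameters $D$ and $L$ of Theorem~\ref{thm:chain}, and polylogarithmic values there would give this bound.
\item We have not optimized the powers of $\log m$, which are larger than in \eqref{eq:old}. Thus \eqref{eq:old} can be the better bound when $\kappa/\delta$ is below a fixed power of $\log m$.
\item The question in \cite{QYZZ26} of polylogarithmic dependence on $\kappa$ is not settled here. Since Theorem~\ref{thm:poly} is optimal in $t$, sublinear dependence would have to use more about the top gate.
\end{itemize}

\paragraph{Organization.}
Section~\ref{sec:prelim} collects tools. Section~\ref{sec:chain} proves the theorem on chains. Sections~\ref{sec:linear} and~\ref{sec:quad} construct the two generators. The appendix proves the reduction to bounded instances.

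\section{Preliminaries}\label{sec:prelim}

\subsection{Basic Notation}

Logarithms are natural. We write $u|_I$ or $u_I$ for the restriction of a vector to $I\subseteq[n]$. Norms and distances are Euclidean unless marked otherwise. Constraint $j$ is an inequality $\ip{a_j,x}\le b_j$, and its \emph{slack} is $s_j(x)=b_j-\ip{a_j,x}$. On the cube the complement of a halfspace is a halfspace. Hence every $k$-out-of-$m$ threshold, or its negation, has the form
\[
F_b(x)=\mathbf 1[\,x\text{ violates fewer than $\kappa$ of the $m$ constraints}\,].
\]

A generator is \emph{explicit} if it runs in time polynomial in $n$ and its seed length. A random set is \emph{$\Gamma$-wise independent of density $p$} if its membership indicators are $\Gamma$-wise independent with mean $p$. For $p$ a power of $1/2$, such a set costs $O(\Gamma\log(n/p))$ random bits. A $\Gamma$-wise uniform string costs $O(\Gamma\log n)$ bits. Products of strings are coordinatewise.

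\subsection{Tools}

\begin{fact}[{\cite[Corollary 2.4]{RV13}}]\label{f:ball}
There is an absolute $c>0$ such that, for every matrix $V$ with $\rho$ orthonormal rows and every $y\in\R^\rho$, a uniform sign vector $z$ satisfies $\Pr[\|Vz-y\|<\sqrt\rho/2]\le2e^{-c\rho}$.
\end{fact}

\begin{fact}[\cite{Kan14}]\label{f:kane}
An intersection of at most $m$ halfspaces on $L$ bits has average sensitivity $O(\sqrt{L\log m})$.
\end{fact}

\begin{fact}[\cite{HS19}, with the duality in \cite{Baz09}]\label{f:cnf}
For a CNF $f$ of size $S$ there are polynomials $p_-\le f\le p_+$ of degree $(\log S)^{O(1)}\log(1/\varepsilon)$ with $\E|p_\pm-f|\le\varepsilon$ under the uniform distribution.
\end{fact}

\begin{fact}[\cite{Nis92}]\label{f:nisan}
Nisan's generator $\varepsilon$-fools width-$W$ read-once branching programs that read $n$ bits in order, with seed length $O(\log n\log(nW/\varepsilon))$.
\end{fact}

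\begin{fact}[\cite{GUV09}]\label{f:ext}
There is an explicit extractor with source length $4\ell$, min-entropy $2\ell$, output length $\ell$, error $\varepsilon$ and seed length $O(\log(\ell/\varepsilon))$.
\end{fact}

\subsection{The Scale of a Vector}

\begin{definition}
For an integer $A\ge1$ and $u\in\R^n$, let
\[
\theta_A(u)=\inf\Bigl\{\theta>0:\ \sum_i\min(u_i^2/\theta^2,1)\le A\Bigr\}.
\]
Coordinate $i$ is \emph{heavy} if $|u_i|>\theta_A(u)$. The \emph{tail} $\tau_T(u)$ is obtained from $u$ by zeroing the heavy coordinates and the coordinates outside $T$.
\end{definition}

There are at most $A$ heavy coordinates. If $\theta_A(u)>0$, the sum in the definition equals $A$ at $\theta=\theta_A(u)$. Otherwise $u$ has at most $A$ nonzero entries and all its tails vanish.

\begin{lemma}\label{lem:scale}
Let $\theta=\theta_A(u)$ and let $\Gamma\ge3$ be an integer.
\begin{enumerate}
\item[(i)] Assign the coordinates independently and uniformly to $L$ blocks. Except with probability $Le^{-A/(8L)}$, every block $I$ has $\|u|_I\|\ge\theta\sqrt{A/(2L)}$.
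\item[(ii)] Let $T$ be $\Gamma$-wise independent of density $p\le1/A$. Except with probability $e^{-\Gamma}$, it contains fewer than $2\Gamma$ heavy coordinates and $\|\tau_T(u)\|^2\le2\Gamma\theta^2$.
\item[(iii)] If $\|\tau\|^2\le2\Gamma\theta^2$ and $x$ is $2\Gamma$-wise uniform, then $\Pr[|\ip{\tau,x}|>5\Gamma\theta]\le e^{-\Gamma}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v_i=\min(u_i^2/\theta^2,1)$, or $v_i=\mathbf 1[u_i\ne0]$ if $\theta=0$. Part (i) is trivial for $\theta=0$, and otherwise is the Chernoff bound for $\sum_{i\in I}v_i$. For (ii), sum $v_{i_1}\cdots v_{i_\Gamma}$ over ordered tuples of distinct elements of $T$. This sum has mean at most $(pA)^\Gamma\le1$. It is at least $\Gamma^\Gamma$ whenever $\sum_{i\in T}v_i\ge2\Gamma$, so Markov's inequality applies. For (iii), use $\E\ip{\tau,x}^{2\Gamma}\le(2\Gamma)^\Gamma\|\tau\|^{2\Gamma}\le(2\Gamma\theta)^{2\Gamma}$.
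\end{proof}

\subsection{Bounded Instances and Iterated Restrictions}\label{sec:aw}

From now on $B$ is an integer larger than a suitable absolute constant. A system of constraints is \emph{$B$-bounded} if it has at most $e^B$ variables, its weights are integers of absolute value at most $e^B$, and its thresholds lie in $\mathbb Z+\frac12$. Fixing or negating variables preserves this property. The next reduction is proved in Appendix~\ref{app}.

\begin{proposition}\label{prop:red}
Let $m'\ge2$, $\Lambda=\log(m'/\delta)$ and $B=\lceil C\Lambda^3\rceil$ for a large enough constant $C$. Let $\mathcal G$ be a set of functions $\{0,1\}^{m'}\to\{0,1\}$. Suppose that, for every number of variables up to $e^B$, an explicit PRG with seed length $r$ $\delta$-fools all $g\in\mathcal G$ applied to $B$-bounded systems. Then for every $n$, an explicit PRG with seed length $r+O(\log n+\Lambda^2)$ $O(\delta)$-fools all $g\in\mathcal G$ applied to arbitrary halfspaces over $\cube n$.
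\end{proposition}

Both of our generators for $n\le e^B$ have the following form. Take independent random sets $T_1,\dots,T_R$ of density $p$, where $R=\lceil2B/p\rceil$, and strings $z_1,\dots,z_R\in\cube n$. Output coordinate $i$ is $z_{r,i}$ for the least $r$ with $i\in T_r$, or $1$ if there is no such $r$. \emph{Hybrid $r$} performs the first $r$ rounds and fills the remaining coordinates uniformly. Hybrid $0$ is uniform, and hybrid $R$ differs from the output with probability at most $n(1-p)^R\le e^{-B}$. So it suffices to compare consecutive hybrids.

\section{Long Chains of Nearby Facets Are Rare}\label{sec:chain}

This section proves the structural theorem behind the first generator. Section~\ref{sec:spread} shows that conditioning can pin down only a few members of a chain. Section~\ref{sec:process} defines the sampling process, and Section~\ref{sec:chainproof} combines the two.

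\begin{definition}
Fix a partition of $[n]$ into blocks. A \emph{chain} at $x$ is a sequence $j_1,\dots,j_D$ of constraints with positive slack such that, for every $r$ and every block $I$,
\begin{equation}\label{eq:chain}
\dist\bigl(a_{j_r}|_I,\ \spn\{a_{j_1}|_I,\dots,a_{j_{r-1}}|_I\}\bigr)\ \ge\ B\,s_{j_r}(x).
\end{equation}
\end{definition}

The members of a chain are distinct. Inequality \eqref{eq:chain} persists for subsequences and for unions of blocks.

\begin{theorem}\label{thm:chain}
For $2\le m\le e^B$ there are integers $D,L\le2^{O(\sqrt{\log m\log B})}B^{O(1)}$ with the following property. For every $B$-bounded system of at most $m$ constraints, with solution set $P\subseteq\cube n$, and every partition of $[n]$ into $L$ blocks,
\[
\Pr_{x\sim\cube n}[\,x\in P\text{ and there is a chain of length $D$ at }x\,]\le e^{-B}.
\]
\end{theorem}

The parameters for this section are
\begin{gather*}
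d=\bigl\lceil\sqrt{\log m/\log B}\,\bigr\rceil,\qquad \eta=B^{-2},\qquad\gamma=\eta/8,\qquad K=B^4,\qquad L=K^d,\\
M=2K\lceil m^{1/d}\rceil,\qquad H=7BdM,\qquad q=B^2H,\qquad D=2\gamma^{-d}(dKq+1).
\end{gather*}
They satisfy the bounds in the theorem. Since $d\le\sqrt B$, we also have $2L\le e^B$ and $\gamma^{-d}\le e^B$.

\subsection{Chains Stay Spread on Dense Sets}\label{sec:spread}

Fix $x$, a union of blocks $I$ and a set $Z\subseteq\cube I$. Call $j$ \emph{concentrated on $Z$} if, for uniform $z\in Z$, the value $\ip{a_j|_I,z}$ lies in some fixed closed interval of length $s_j(x)$ with probability greater than $1-\eta$.

\begin{lemma}\label{lem:spread}
If $Z$ has density at least $e^{-H}$, then fewer than $q$ members of any chain at $x$ are concentrated on $Z$.
\end{lemma}

\begin{proof}
Take any $q'$ members of the chain, and let $U$ have the rows $a_j|_I/s_j(x)$. Positive slacks are at least $1/2$, and the rows are independent, so $q'\le n$ and $\|U\|\le e^{3B}$. By \eqref{eq:chain} the singular values of $U$ have product at least $B^{q'}$. If $\rho$ of them are at least $B/e$, then $B^{q'}\le e^{3B\rho}(B/e)^{q'}$, so $\rho\ge q'/(3B)$.

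Fix $y\in\R^{q'}$. If $\|Uz-y\|_\infty\le1$, the projection of $z$ on the top $\rho$ right singular vectors is within $e\sqrt{q'}/B<\sqrt\rho/2$ of a point determined by $y$. By Fact~\ref{f:ball},
\begin{equation}\label{eq:ball}
\Pr_{z\sim\cube I}[\|Uz-y\|_\infty\le1]\le2e^{-cq'/(3B)}.
\end{equation}

Now suppose $q$ members are concentrated. By Markov's inequality, at least half of the points of $Z$ miss at most $2\eta q$ of the $q$ intervals. There are $\exp(O(q\log B/B^2))$ choices for the missed intervals. For each choice, apply \eqref{eq:ball} to the other $q'\ge q/2$ members. For large $B$ this gives
\[
e^{-H}/2\le2e^{-cq/(12B)}=2e^{-cBH/12},
\]
which is false.
\end{proof}

\subsection{A Sampling Process}\label{sec:process}

Place the $L$ blocks at the leaves of a complete $K$-ary tree of depth $d$, and identify each node with the union of the blocks below it. For a node $I$ and a set $J$ of constraints, define the \emph{fiber}
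\[
Z(I,J,x)=\{z\in\cube I:\ \ip{a_j|_I,z}=\ip{a_j|_I,x_I}\text{ for all }j\in J\}.
\]
Let $z$ be uniform on this fiber. A constraint $j$ is
\begin{itemize}
\item \emph{risky} for $(I,J)$ if replacing $x_I$ by $z$ violates $j$ with probability at least $\eta/2$;
\item \emph{low} for $(I,J)$ if $\Pr[\ip{a_j|_I,z}<\ip{a_j|_I,x_I}]\le\eta/4$.
\end{itemize}
Suppose that $j$ has positive slack, is low, and is not concentrated on the fiber. Then
\begin{equation}\label{eq:risky}
\Pr[\ip{a_j|_I,z}>\ip{a_j|_I,x_I}+s_j(x)]\ge1-\eta/4-(1-\eta)\ge\eta/2,
\end{equation}
so $j$ is risky.

Given $x$, start with $I_0=[n]$, $J_0=\emptyset$, and the list $U_0$ of all constraints. Stage $i=0,\dots,d-1$ has three steps.
\begin{enumerate}
\item Draw $j^1,\dots,j^M$ independently and uniformly from $U_i$, and draw $\nu$ uniformly from $\{0,\dots,M-1\}$. Put $J_{i+1}=J_i\cup\{j^1,\dots,j^\nu\}$. If $U_i$ is empty, draw no samples and put $J_{i+1}=J_i$.
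\item Let $I_{i+1}$ be a uniformly random child of $I_i$.
\item Put $U_{i+1}=\{j\in U_i: j\text{ is risky for }(I_{i+1},J_{i+1})\}$.
\end{enumerate}
We draw the samples using uniform real numbers, so that the coins of the process are independent of $x$.

The process has the following \emph{invariance}. Fix the coins. If $x'$ agrees with $x$ outside $I_i$ and $x'_{I_i}\in Z(I_i,J_i,x)$, then the first $i$ stages run identically on $x$ and $x'$. Indeed, for $i'\le i$ we have $I_{i'}\supseteq I_i$ and $J_{i'}\subseteq J_i$. So $x$ and $x'$ agree outside $I_{i'}$ and have the same fiber for $(I_{i'},J_{i'})$, which determines the risky constraints. The claim follows by induction on $i'$.

In the next two lemmas, probabilities are over uniform $x$ and the coins. Let $Y_i$ count the indices $v\in\{0,\dots,M-1\}$ for which, in stage $i$, the sample $j^{v+1}$ is risky for $(I_{i+1},J_i\cup\{j^1,\dots,j^v\})$. Put $Y_i=0$ if $U_i$ is empty.

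\begin{lemma}\label{lem:few}
$\Pr[x\in P\text{ and }Y_i>K]\le e^{-\eta K/2}$.
\end{lemma}

\begin{proof}
Fix the coins, and hence $I=I_{i+1}$. Reveal $x$ outside $I$ and the fiber $Z(I,J_i,x)$. By invariance, this determines the samples, and $x_I$ is uniform on that fiber. Now reveal $\ip{a_{j^1}|_I,x_I},\ip{a_{j^2}|_I,x_I},\dots$ in turn. Before each step, $x_I$ is uniform on the current fiber and we know whether the next sample is risky. If it is, the step reveals a violation with probability at least $\eta/2$. So $K$ risky steps pass without a violation with probability at most $(1-\eta/2)^K$.
\end{proof}

Let $\cF_i$ be the event that some constraint is low for $(I,J_{i+1})$ for fewer than $\gamma K$ of the children $I$ of $I_i$.

\begin{lemma}\label{lem:low}
$\Pr[\cF_i]\le me^{-\eta K/32}$.
\end{lemma}

\begin{proof}
Fix the coins. Reveal $x$ outside $I_i$ and the fibers $Z(I,J_{i+1},x)$ of all $K$ children. By invariance, $J_{i+1}$ is the same for every point consistent with these data. Hence the strings $x_I$ are independent and uniform on their fibers. A real random variable is at most its lower $(\eta/4)$-quantile with probability at least $\eta/4$. So a fixed constraint is low for each child independently with probability at least $\eta/4=2\gamma$. Apply the Chernoff bound and a union bound.
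\end{proof}

\subsection{Proof of Theorem \ref{thm:chain}}\label{sec:chainproof}

Call $x$ \emph{typical} if $Z(I,J,x)$ has density at least $e^{-H}$ for every node $I$ and every $J$ with $|J|\le dM$. There are at most $e^B$ nodes and $e^{2BdM}$ sets $J$, and each pair has at most $e^{3BdM}$ fibers. So $x$ is atypical with probability at most $e^{B+5BdM-H}\le e^{-B}/2$.

Let $\cE_i$ be the event that, conditioned on $x$ and the first $i$ stages, $Y_i>K$ has probability greater than $K/M$. By Lemma~\ref{lem:few} and Markov's inequality,
\begin{equation}\label{eq:Ei}
\Pr[x\in P\text{ and }\cE_i]\le(M/K)e^{-\eta K/2}.
\end{equation}

Fix a typical $x\in P$ that has a chain of length $D$, and let $W$ be the set of its members. We estimate $\E|W\cap U_d|$ over the coins in two ways.

\paragraph{Upper bound.}
Condition on the first $i$ stages. The sample $j^{v+1}$ is uniform on $U_i$ and independent of $j^1,\dots,j^v$ and $I_{i+1}$. Averaging over $v$ gives $\E|U_{i+1}|=|U_i|\,\E[Y_i]/M$. If $\cE_i$ fails, this is at most $(2K/M)|U_i|$. By induction,
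\[
\E\bigl[|U_d|\cdot\mathbf 1[\text{no $\cE_i$ occurs}]\bigr]\le m(2K/M)^d\le1.
\]
Hence $\E|W\cap U_d|\le1+D\sum_i\Pr[\cE_i\mid x]$.

\paragraph{Lower bound.}
Condition on everything up to step 1 of stage $i$. By Lemma~\ref{lem:spread}, at most $Kq$ members of $W$ are concentrated on $Z(I,J_{i+1},x)$ for some child $I$. If $\cF_i$ fails, then by \eqref{eq:risky} every other member of $W$ is risky for at least $\gamma K$ children. Removing the conditioning,
\[
\E|W\cap U_{i+1}|\ge\gamma\,\E|W\cap U_i|-Kq-D\Pr[\cF_i\mid x].
\]
Hence $\E|W\cap U_d|\ge\gamma^dD-dKq-D\sum_i\Pr[\cF_i\mid x]$.

\medskip
By the choice of $D$, the two bounds give $\sum_i(\Pr[\cE_i\mid x]+\Pr[\cF_i\mid x])\ge\gamma^d/2$. By \eqref{eq:Ei} and Lemma~\ref{lem:low}, the points $x\in P$ with this property have measure at most
\[
2\gamma^{-d}d\bigl((M/K)e^{-B^2/2}+me^{-B^2/32}\bigr)\le e^{-B}/2.
\]
Adding the atypical points completes the proof.\qed

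\section{A Generator with Nearly Linear Dependence on the Threshold}\label{sec:linear}

We first fool a function $f=g(P_1,\dots,P_t)$ of $B$-bounded polytopes. Here $\Lambda=\log(mt/\delta)$, and $B$ is given by Proposition~\ref{prop:red} with $m'=mt$. Section~\ref{sec:finish} then deduces Theorem~\ref{thm:poly} and Theorem~\ref{thm:main}(a).

\subsection{Construction of the Generator}

Take $D$ and $L$ from Theorem~\ref{thm:chain}, and put
\[
\Gamma=9BD^2,\qquad A=200L\Gamma^2B^2,\qquad\varepsilon=e^{-4BDt-B}.
\]
Call an event \emph{simple} if it is the conjunction of a CNF of size at most $e^{3\Gamma}$ and at most $tD$ linear equations with integer weights of absolute value at most $e^B$.

\begin{lemma}\label{lem:simple}
Nisan's generator with seed length $t\Gamma^{O(1)}$ $\varepsilon$-fools all simple events.
\end{lemma}

\begin{proof}
Let $\varphi$ be the CNF and $\psi$ the indicator of the equations. Take $p_\pm$ from Fact~\ref{f:cnf} with error $\varepsilon/2$. Their degree is $k_0=t\Gamma^{O(1)}$. We have $p_-\psi\le\varphi\psi\le p_+\psi$, and both gaps have uniform mean at most $\varepsilon/2$. Since $\E|p_\pm|\le2$, the absolute values of the Fourier coefficients of $p_\pm$ sum to at most $2(n+1)^{k_0}$. The product of $\psi$ and a monomial is the difference of two read-once branching programs of width at most $2e^{3BDt}$, which keep the partial sums and one sign. Apply Fact~\ref{f:nisan} with error $\varepsilon/(8(n+1)^{k_0})$.
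\end{proof}

We use the scheme of Section~\ref{sec:aw} with independent rounds. Each $T_r$ is $\Gamma$-wise independent, with density a power of $1/2$ in $(1/(2A),1/A]$. Each $z_r$ is the product of an output of Lemma~\ref{lem:simple} and an independent $2\Gamma$-wise uniform string. Then $z_r$ is $2\Gamma$-wise uniform. It also $\varepsilon$-fools simple events, since they are closed under negating variables. The total seed length is $tA\Gamma^{O(1)}$.

\subsection{Analysis of One Round}

\begin{proposition}\label{prop:round}
The expectations of $f$ under consecutive hybrids differ by $O(tme^{-B})$.
\end{proposition}

\begin{proof}
Condition on the earlier rounds and rename the remaining coordinates $[n]$. The restricted polytopes are $B$-bounded. Let $T$ be the set assigned in this round. In both hybrids $x$ is uniform outside $T$. On $T$ it equals a string $z$, which is uniform in one hybrid and pseudorandom in the other.

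\paragraph{Residual vectors.}
Consider one polytope. For a constraint $j$ and a set $J$ of fewer than $D$ constraints, let $\cU(j,J)$ consist of the vectors
\[
a_j-\sum_{i\in J}\frac{c_i}{c_0}a_i,\qquad c_0,c_i\in\mathbb Z\cap[-e^{4BD},e^{4BD}],\quad c_0\ne0.
\]
For every $I\subseteq[n]$, some $u\in\cU(j,J)$ satisfies
\begin{equation}\label{eq:cramer}
\|u|_I\|=\dist(a_j|_I,\spn\{a_i|_I:i\in J\}).
\end{equation}
To see this, choose a basis among the $a_i|_I$ and solve the normal equations by Cramer's rule. Their entries are integers of absolute value at most $e^{3B}$, so Hadamard's inequality bounds the determinants by $e^{4BD}$.

The union $\cU$ of these sets has size at most $(m+1)^D(3e^{4BD})^D\le e^{7BD^2}$. By Lemma~\ref{lem:scale}(i) and a union bound, we can fix a partition into $L$ blocks with
\begin{equation}\label{eq:blocks}
\|u|_I\|\ge10\Gamma B\,\theta_A(u)\qquad\text{for all $u\in\cU$ and all blocks }I.
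\end{equation}

Except with probability $te^{7BD^2-\Gamma}\le e^{-B}$, the set $T$ satisfies Lemma~\ref{lem:scale}(ii) for all residual vectors of all $t$ polytopes. Fix such a $T$. Call $z$ \emph{good} if $|\ip{\tau_T(u),x}|\le5\Gamma\theta_A(u)$ for all these vectors. By Lemma~\ref{lem:scale}(iii), in either hybrid $z$ is good except with probability $e^{-B}$.

\paragraph{The scan.}
For each polytope, start with $J=\emptyset$ and process the constraints in order. At constraint $j$, let $u$ be a fixed minimizer of $\theta_A$ over $\cU(j,J)$. Skip $j$ if
\begin{equation}\label{eq:skip}
\ip{a_j,x}-\ip{\tau_T(u),x}+5\Gamma\theta_A(u)\le b_j.
\end{equation}
Otherwise query $\ip{a_j|_T,z}$. If $j$ is violated, stop and output $0$. If not, add $j$ to $J$, and if now $|J|=D$, \emph{abort} and output $0$. If the scan reaches the end, output $1$. Let $f'$ be $g$ applied to the $t$ outputs.

For good $z$, every skipped constraint is satisfied. So $f'=f$ unless $z$ is not good or some scan aborts.

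\paragraph{Aborts are rare for uniform $z$.}
Suppose $z$ is good and a scan aborts after querying $j_1<\dots<j_D$. Then $x$ satisfies constraints $1,\dots,j_D$. Since \eqref{eq:skip} failed at $j_r$,
\[
s_{j_r}(x)<10\Gamma\min\{\theta_A(u):u\in\cU(j_r,\{j_1,\dots,j_{r-1}\})\}.
\]
By \eqref{eq:cramer} and \eqref{eq:blocks}, the sequence $j_1,\dots,j_D$ is a chain at $x$. Apply Theorem~\ref{thm:chain} to each of the at most $m$ initial segments of each system. For uniform $x$, some scan aborts with probability at most $(tm+1)e^{-B}$.

\paragraph{The scans are fooled.}
Fix $x$ outside $T$. The transcript of a scan lists at most $D$ queried indices and their answers. There are at most $e^{4BDt}$ joint transcripts. If $u=a_j-\sum_{i\in J}(c_i/c_0)a_i$, then
\[
\ip{a_j,x}-\ip{\tau_T(u),x}=\sum_{i\in J}\frac{c_i}{c_0}\ip{a_i,x}+\ip{u-\tau_T(u),x}.
\]
So, once the earlier answers are substituted, test \eqref{eq:skip} depends on fewer than $2\Gamma$ bits of $z$. A given joint transcript therefore occurs exactly when at most $tD$ equations hold and at most $tm$ such tests have prescribed outcomes. This is a simple event. Summing over transcripts, every event determined by the transcripts is fooled with error $e^{4BDt}\varepsilon=e^{-B}$.

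This applies to the event $f'=1$ and to the event that some scan aborts. Hence $\Pr[f\ne f']=O(tme^{-B})$ in both hybrids, and the two expectations of $f'$ differ by at most $e^{-B}$.
\end{proof}

\subsection{Fooling Thresholds of General Halfspaces}\label{sec:finish}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Both $R=O(AB)$ and $mt/\delta$ are at most $e^{B/10}$. By Proposition~\ref{prop:round}, the error on bounded instances is $O(Rtme^{-B})\le\delta$. The seed length is $tA\Gamma^{O(1)}=t\cdot2^{O(\sqrt{\log m\log B})}B^{O(1)}$, and $B=O(\Lambda^3)$. Apply Proposition~\ref{prop:red} and rescale $\delta$ by a constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Choose $t=\lceil e\kappa\log(m/\delta)\rceil$ independent subsets of the constraints, each containing every constraint independently with probability $1/\kappa$. They define polytopes $P_1,\dots,P_t$. Call a constraint \emph{cleared} at $x$ if it belongs to a subset whose polytope contains $x$. Accept if fewer than $\kappa$ constraints are uncleared. This is a Boolean function of $P_1(x),\dots,P_t(x)$.

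Violated constraints are never cleared, so the test is correct when $F_b(x)=0$. If $F_b(x)=1$, each subset clears a given satisfied constraint with probability at least $\kappa^{-1}(1-\kappa^{-1})^{\kappa-1}\ge1/(e\kappa)$. So all satisfied constraints are cleared except with probability $\delta$. Thus, for every $x$, the test equals $F_b(x)$ with probability at least $1-\delta$. Averaging over the subsets, the generator of Theorem~\ref{thm:poly} fools $F_b$ with error $3\delta$. Finally, $\log(mt/\delta)=O(\log(m/\delta))$, and we rescale $\delta$.
\end{proof}

\section{A Generator with Polylogarithmic Dependence on \texorpdfstring{$m$}{m}}\label{sec:quad}

This section proves Theorem~\ref{thm:main}(b), without using Sections~\ref{sec:chain} and~\ref{sec:linear}. We first randomize the thresholds, then recall a switching lemma, and finally recycle randomness across rounds. Let $B$ be given by Proposition~\ref{prop:red} with $m'=m$, and consider a $B$-bounded system. Put
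\[
L=\lceil B\kappa^2/\delta^2\rceil,\qquad A=800B^4L,\qquad\lambda_j=10B\,\theta_A(a_j).
\]

\subsection{Random Thresholds}

Let $\xi_1,\dots,\xi_m$ be independent exponential variables of mean $1$. For $\beta\in\R^m$, let $\widetilde F_\beta(x)$ be the expectation of $F_{b'}(x)$, where $b'_j=\beta_j-\lambda_j\xi_j$.

\begin{lemma}\label{lem:noise}
A distribution that $(\delta/2)$-fools $\widetilde F_\beta$ for all $\beta$ also $\delta$-fools $F_b$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:scale}(i), there is a partition into $L$ blocks with $\|a_j|_I\|\ge2B\lambda_j$ for all $j$ and all blocks $I$. Let $x$ be uniform. By symmetry and the Paley--Zygmund inequality, $\ip{a_j|_I,x_I}\le-B\lambda_j$ with probability at least $3/32$. So, except with probability $me^{-\Omega(L)}$, every $j$ has at least $L/20$ such blocks.

Consider any polytope whose normals are among the $a_j$. Suppose $x$ is not exceptional, lies in the polytope, and has slack less than $2B\lambda_j$ in some constraint $j$. Then negating any one of at least $L/20$ blocks takes $x$ out of the polytope. By Fact~\ref{f:kane}, applied to the signs of the blocks, the expected number of blocks with this effect is $O(\sqrt{L\log m})$. So $x$ lies in this inner band of the polytope with probability at most $\alpha=O(\sqrt{\log m/L})+me^{-\Omega(L)}$.

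Now apply the thinning argument of \cite{QYZZ26}. Suppose $F_{b+B\lambda}(x)=1$ and $F_{b-B\lambda}(x)=0$. Then fewer than $\kappa$ constraints are violated at the upper thresholds, and some other constraint $j$ is violated at its lower threshold. Keep each constraint with probability $1/\kappa$. With probability at least $1/(e\kappa)$ we keep $j$ and none of the former constraints. In that case $x$ lies in the inner band of the retained polytope with the upper thresholds. Hence
\[
\E[F_{b+B\lambda}-F_{b-B\lambda}]\le e\kappa\alpha\le\delta/4.
\]

All $\xi_j$ are at most $B$ except with probability $me^{-B}$. So, pointwise,
\[
F_{b-B\lambda}-me^{-B}\le\widetilde F_b\le F_b\le\widetilde F_{b+B\lambda}+me^{-B}\le F_{b+B\lambda}+me^{-B}.
\]
The error for $F_b$ is thus at most $\delta/2+\delta/4+me^{-B}\le\delta$.
\end{proof}

\subsection{Finding the First Satisfied Term}

The next lemma is H{\aa}stad's switching lemma \cite{Has86} in the derandomized form of Kelley \cite{Kel21}. We include the encoding proof, which goes back to Razborov \cite{Raz95}, because we need the tree to return an index.

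\begin{lemma}\label{lem:switch}
Consider an ordered list of conjunctions, each on at most $w$ variables. Let $T$ be $(d+w)$-wise independent of density $p\le1/(8w)$, and fix the variables outside $T$ uniformly. Except with probability $2(8wp)^d$, a decision tree of depth at most $d$ on $T$ finds the first satisfied conjunction or reports that there is none.
\end{lemma}

\begin{proof}
The tree takes the first term not yet falsified and queries all its unknown variables. It stops if the term is satisfied, and otherwise repeats. Suppose it makes at least $d$ queries on the full assignment $x$. Let $S$ be the set of variables queried up to the end of the term containing the $d$-th query. Its size $v$ satisfies $d\le v<d+w$.

Form $x'$ by resetting each variable of $S$ to satisfy the term in which it was queried. As advice, record for each such variable its position in that term, whether it is the last one queried there, and its value in $x$. There are at most $(4w)^v$ advice strings. The first term satisfied by $x'$ is the first term processed. After restoring its queried variables, the first satisfied term is the second term processed, and so on. Thus $x'$ and the advice determine $x$ and $S$ without knowledge of $T$.

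Since $S\subseteq T$ has probability $p^v$, a uniform $x$ causes at least $d$ queries with probability at most $\sum_{v\ge d}(4wp)^v\le2(4wp)^d$. If the tree has depth at least $d$, a uniform $x_T$ causes at least $d$ queries with probability at least $2^{-d}$. The lemma follows.
\end{proof}

\subsection{Construction of the Generator}

Let $p'\in(1/(2A),1/A]$ and $p''\in(1/(512B),1/(256B)]$ be powers of $1/2$. Put $R=\lceil2B/(p'p'')\rceil$ and $t=60\kappa B^2$, and let $d$ be the least integer with $16^d\ge40Rt/\delta$. Then
\[
R=(\kappa/\delta)^2B^{O(1)}\le e^{B/10},\qquad 2^d\le(\kappa/\delta)B^{O(1)},\qquad d\le B.
\]

For $T\subseteq[n]$, define a family $\cC_T$ of tests on $z\in\cube T$. A test consists of $t$ decision trees of depth at most $d$. Each leaf is blank or carries a pair $(j,v)$, where $j\in[m]$ and $v$ is an integer with $|v|\le ne^B+1$. A leaf reached by $z$ \emph{reports} $j$ if $\ip{a_j|_T,z}>v$. The test accepts if fewer than $\kappa$ distinct indices are reported.

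We have $\log|\cC_T|=O(t2^dB)$. For each of the at most $2^{td}$ choices of leaves, a read-once branching program of width $2e^{3Bt}$ checks that these leaves are reached and that the test accepts. So Nisan's generator $\mathsf{Nis}$ with seed length $O(tB^2)$ fools $\cC_T$ with error $e^{-B}$, also after negating variables. Choose $\ell=O(t2^dB^2)$ at least as large as this seed length and at least $\log_2|\cC_T|+2B$ for all $T$. Let $\mathsf{Ext}$ be the extractor of Fact~\ref{f:ext} with error $e^{-B}$.

The generator draws one uniform $X\in\{0,1\}^{4\ell}$ and uses the scheme of Section~\ref{sec:aw} with
\[
T_r=T'_r\cap T''_r,\qquad z_r=\mathsf{Nis}(\mathsf{Ext}(X,\omega_r))\cdot\zeta_r.
\]
Here $T'_r$ and $T''_r$ are $3B$-wise independent of densities $p'$ and $p''$, the extractor seed $\omega_r$ is uniform, and $\zeta_r$ is $2B$-wise uniform. These objects and $X$ are mutually independent. The seed length is $4\ell+O(RB^2)=(\kappa/\delta)^2B^{O(1)}$.

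\subsection{Proof of Theorem \ref{thm:main}(b)}

By Proposition~\ref{prop:red} and Lemma~\ref{lem:noise}, it suffices to $(\delta/2)$-fool each $\widetilde F_\beta$. We compare hybrids $r-1$ and $r$. Let $T'$ and $T$ consist of the coordinates of $T'_r$ and $T_r$ that were not assigned earlier. In both hybrids, given $X$, the earlier rounds and these sets, the string $x_{T'}$ is $2B$-wise uniform. Slacks and violations below refer to the random thresholds $b'$.

\paragraph{Flagging constraints.}
Apply Lemma~\ref{lem:scale}(ii) to $T'_r\supseteq T'$, and then Lemma~\ref{lem:scale}(iii), with $\Gamma=B$. Except with probability $2me^{-B}$, each $a_j$ has fewer than $2B$ heavy coordinates in $T'$, and $|\ip{\tau_{T'}(a_j),x}|\le\lambda_j/2$. \emph{Flag} $j$ if
\[
\ip{a_j,x}-\ip{\tau_{T'}(a_j),x}+\lambda_j/2>b'_j.
\]
Outside the exceptional event, the flagged set lies between the set $V$ of violated constraints and the set $S=\{j:s_j(x)<\lambda_j\}$.

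\paragraph{Sampling flagged constraints.}
The noise is independent of $x$. Given $x$ and $S$, memorylessness shows that each member of $S$ lies in $V$ independently with probability at least $1/e$. By the Chernoff bound, except with probability $e^{-B}$, either $|S|\le30B$ or $|S|\le6|V|$.

For the analysis, draw $t$ independent uniform orderings of the constraints, and take the first flagged constraint in each. Suppose $|V|\ge\kappa$. Then $V$ contains $\kappa$ disjoint subsets, each of size at least $|V|/(2\kappa)\ge|S|/(60B\kappa)$. The $t$ samples hit all these subsets except with probability $\kappa e^{-B}$. Therefore, except with total probability $O(me^{-B})$, we have $F_{b'}(x)=1$ exactly when the samples include fewer than $\kappa$ distinct violated constraints.

\paragraph{A short description.}
Fix the noise, the orderings, the set $T'$, and $x$ outside $T'$. Each flag now depends on fewer than $2B$ variables, so it is a disjunction of terms of width at most $2B$. For each ordering, list these terms in that order and apply Lemma~\ref{lem:switch} to the set $T''_r\cap T'$. The coordinates of $T'\setminus T$ are uniform in both hybrids. So, except with probability $2t\cdot16^{-d}$, all $t$ samples are computed by decision trees of depth at most $d$ on $T$.

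Label each leaf with its constraint and the rounded threshold that remains after substituting $x$ outside $T$, clipped to the allowed range. This gives a test $\Phi\in\cC_T$. If some flag is too wide or some tree is too deep, let $\Phi$ be any fixed member of $\cC_T$. The test $\Phi$ does not depend on $x_T$, $\omega_r$ or $\zeta_r$. In both hybrids,
\begin{equation}\label{eq:desc}
\Pr[F_{b'}(x)\ne\Phi(x_T)]\le2t\cdot16^{-d}+O(me^{-B}).
\end{equation}

\paragraph{Recycling the source.}
The test $\Phi$ may depend on $X$ through the earlier rounds, so we treat all of $\cC_T$ at once. Fix $T$ and $\zeta_r$, which are independent of $X$. For one test, fewer than $2\cdot2^{2\ell}$ values of $X$ make its average over $\omega_r$ differ by more than $e^{-B}$ from its average over a uniform seed of $\mathsf{Nis}$. Otherwise the values with deviation of one sign would form a source contradicting the extractor property. By a union bound, except with probability $|\cC_T|2^{1-2\ell}\le e^{-B}$ over $X$, the string $z_r$ fools every test in $\cC_T$ with error $2e^{-B}$. Hence the expectations of $\Phi(x_T)$ in the two hybrids differ by at most $3e^{-B}$.

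\medskip
Combining this with \eqref{eq:desc} and summing over the rounds, the total error is at most
\[
4Rt\cdot16^{-d}+O(Rme^{-B})\le\delta/2.
\]
Since $B=O(\Lambda^3)$, rescaling $\delta$ by a constant gives the stated seed length.\qed

\appendix
\section{Proof of Proposition \ref{prop:red}}\label{app}

We first reduce the number of variables and then the weights. Let $Q=m'/\delta$, and let $N$ be the least power of two with $N\ge Q^{70}$.

\begin{lemma}\label{lem:dim}
Let $h:[n]\to[N]$ be pairwise uniform, $\sigma\in\cube n$ be $4$-wise uniform, and $y\in\cube N$ be uniform, all independent. The string $x_i=\sigma_iy_{h(i)}$ fools every Boolean function of $m'$ halfspaces with error $O(\delta)$.
\end{lemma}

\begin{proof}
Put $A=\lceil Q^{30}\rceil$ and $\lambda=Q^{-2}$. If $\theta_A(a_j)>0$, scale constraint $j$ so that $\theta_A(a_j)=A^{-1/2}$. Then $\sum_i\min(a_{ji}^2,\lambda^2)\ge1$. The Kolmogorov--Rogozin inequality \cite{Ess68} says that, for uniform $x$, an interval of length $\lambda$ contains $\ip{a,x}$ with probability $O\bigl(\lambda(\sum_i\min(a_i^2,\lambda^2))^{-1/2}\bigr)$. So $\Pr[|s_j(x)|\le2\lambda]=O(\lambda)$ for uniform $x$. If $\theta_A(a_j)=0$, shift and scale the constraint, without changing the halfspace on the cube, so that $|s_j(x)|>2\lambda$ always.

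Let $\Psi_0$ be the multilinear extension of the outer function, applied to smooth versions of the steps $\mathbf 1[s_j\ge0]$ that are exact for $|s_j|\ge\lambda$. Let $\Psi_1$ be a sum of $m'$ smooth bumps, the $j$-th being $1$ for $|s_j|\le\lambda$ and $0$ for $|s_j|\ge2\lambda$. The given function differs from $\Psi_0$ by at most $\Psi_1$, and $\Psi_1$ has uniform mean $O(m'\lambda)=O(\delta)$. So it suffices to fool each $\Psi\in\{\Psi_0,\Psi_1\}$. As a function of the slack vector, $|\Psi|\le m'$, and for $r\le3$ the absolute values of its $r$-th partial derivatives sum to $O(Q^{3r})$.

Let $H$ be the set of coordinates that are heavy for some $a_j$, so $|H|\le m'A$. For $i\notin H$ let $v_i=(a_{ji})_j\in\R^{m'}$, and put $V_l=\sum_{i\notin H,\,h(i)=l}\sigma_iv_i$. For each $j$ we have $\sum_{i\notin H}a_{ji}^2\le1$ and $|a_{ji}|\le A^{-1/2}$ off $H$. The coordinates outside $H$ contribute $\sum_ly_lV_l$ to the linear forms. We make four changes and bound the cost of each in $\E\Psi$.
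\begin{enumerate}
\item Discard the event that $h$ is not injective on $H$. This costs $O(m'|H|^2/N)$. Otherwise $x_H$ is uniform given $h$ and $\sigma$.
\item In $\sum_ly_lV_l$, replace the signs $y_l$ with $l\in h(H)$ by fresh signs. Each coordinate changes by a variable with second moment at most $2|H|/N$. This costs $O(Q^3m'\sqrt{|H|/N})$. The sum is now independent of $x_H$ given $h$ and $\sigma$.
\item Replace the signs in the sum by standard Gaussians, one at a time. By Taylor's theorem this costs $O(Q^9)\,\E\sum_l\|V_l\|_\infty^3$. For each $j$, we have $\E\sum_lV_{lj}^2\le1$ and $\E\sum_lV_{lj}^4\le3(1/A+1/N)$. By Cauchy--Schwarz the cost is $O(Q^9m'A^{-1/2})$.
\item Replace the Gaussian covariance $\sum_lV_lV_l^{\mathsf T}$ by $\sum_{i\notin H}v_iv_i^{\mathsf T}$. Each entry of the difference has second moment at most $2/N$. By Gaussian interpolation this costs $O(Q^6m'^2N^{-1/2})$.
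\end{enumerate}
Starting from a uniform string, step 3 alone leads to the same final distribution, at cost $O(Q^9m'A^{-1/2})$. Every cost above is $O(1/Q)=O(\delta)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:red}]
If $n>N$, apply Lemma~\ref{lem:dim}, spending $O(\log n)$ bits on $h$ and $\sigma$. For fixed $h$ and $\sigma$, each halfspace in $x$ is a halfspace in $y$. So we may assume $n\le N\le e^B$.

By \cite{DDFS14}, every halfspace agrees on all but an $\varepsilon$-fraction of the cube with one whose weights are integers of absolute value at most $\sqrt n\,(1/\varepsilon)^{O(\log^2(1/\varepsilon))}$. With $\varepsilon=\delta/m'$ and half-integer thresholds, the approximating system is $B$-bounded.

By \cite{GOWZ10}, an explicit generator with seed length $O(\log(n/\varepsilon)\log(1/\varepsilon))=O(\Lambda^2)$ $\varepsilon$-fools every function of two halfspaces. Multiply its output by an independent output of the assumed generator. Both classes are closed under negating variables, so the product keeps both guarantees. Under the product, each halfspace disagrees with its approximation with probability at most $2\varepsilon$. The total error is at most $\delta+3m'\varepsilon=4\delta$, in addition to the error of Lemma~\ref{lem:dim}.
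\end{proof}

\end{document}
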